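\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Lieb--Thirring inequalities for point interactions]
{Sharp Lieb--Thirring Inequalities for Schr\"odinger Operators
with Point Interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We estimate the negative eigenvalues of Schr\"odinger operators with $n$
point interactions in dimensions one, two and three, uniformly in $n$.
Under an explicit condition on the distances and the scattering lengths,
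the total binding energy is smaller than the sum of the binding energies of
the isolated centres. On the line the condition holds whenever there are
$n$ negative eigenvalues. We deduce a Lieb--Thirring inequality with the
sharp constant one for all positions, strengths and exponents. For resonant
or binding centres in $\R^3$ we also obtain two-sided bounds for the
individual eigenvalues. They show that the number of negative eigenvalues
is at least a fixed fraction of $n$, wherever the centres are placed.
\end{abstract}

\maketitle

\section{Introduction}

Let $X=\{x_k\}_{k=1}^n$ be a set of $n\ge2$ points in $\R^\nu$,
$\nu\in\{1,2,3\}$, and let $\alpha_k\in\R$. The formal expression
\begin{equation*}
-\Delta+\sum_{k=1}^n\alpha_k\delta(x-x_k)
\end{equation*}
gives rise to a self-adjoint operator $L_{X,\alpha}$ in $L^2(\R^\nu)$. For
$\nu=2,3$ the $\alpha_k$ are the renormalized strengths of \cite{AGHH}. It
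will be convenient to replace them by
\begin{equation*}
p_k:=-\alpha_k/2\ \ (\nu=1),\qquad p_k:=c_2e^{-2\pi\alpha_k}\ \ (\nu=2),
\qquad p_k:=-4\pi\alpha_k\ \ (\nu=3).
\end{equation*}
Here $c_2:=2e^{-\gamma_E}=1.12\ldots$, with Euler's constant $\gamma_E$,
and we also put $c_1=c_3:=1$. If $p_k>0$, the centre $x_k$ is called
\emph{binding}. Taken alone, it has the eigenvalue $-p_k^2$ and the
scattering length $a_k:=c_\nu/p_k$. A centre in $\R^3$ with $p_k=0$ is
called \emph{resonant}. Let
\begin{equation*}
r_{kl}:=|x_k-x_l|,\qquad d_k:=\min_{l\ne k}r_{kl}.
\end{equation*}
The number $\kappa_-(L_{X,\alpha})$ of negative eigenvalues is at most $n$.
We denote these eigenvalues by $\lambda_j=-t_j^2$, where
$t_1\ge t_2\ge\dots>0$, and set $\lambda_j=t_j=0$ for
$j>\kappa_-(L_{X,\alpha})$.

On the line, the number $\kappa_-(L_{X,\alpha})$ is known exactly.
S.~Albeverio and L.~Nizhnik \cite{AN1,AN2} computed it and characterized
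the case $\kappa_-(L_{X,\alpha})=n$. N.~Goloschapova and L.~Oridoroga
\cite{GO} identified it with the number of negative squares of a Jacobi
matrix. They also proved that for $\delta'$-interactions the count does not
depend on the positions. In $\R^3$, conditions on the distances and
strengths that suffice for a prescribed number of negative eigenvalues are
given in \cite{Gol}.

The next question concerns the size of the eigenvalues. For ordinary
potentials it is the subject of the inequalities of E.~Lieb and W.~Thirring
\cite{LT}. They conjectured that, in low dimensions and for small $\gamma$,
the best bound for $\sum_j|\lambda_j|^\gamma$ is the one dictated by a
single bound state. On the line this is now proved for
$1/2\le\gamma<3/2$ \cite{HLT,RS,OAI}. In the plane R.~Frank and
P.~Ivanisvili \cite{FI} recently proved it for small $\gamma$. For binding
centres the corresponding statement is
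\begin{equation}\label{LT}
\sum_j|\lambda_j|^\gamma\le\sum_{k=1}^n p_k^{2\gamma}.
\end{equation}
Equality is approached when the centres move apart, so the constant one
cannot be lowered. For $\nu=1$ and $\gamma=1/2$, \eqref{LT} is contained in
the theorem of D.~Hundertmark, E.~Lieb and L.~Thomas \cite{HLT}. If $\nu=1$
and $\gamma>1/2$, or if $\nu\ge2$, it fails when two centres merge, so some
hypothesis is needed. For $\nu=2$ it is one of the central ingredients of
\cite{FI}. There it is proved under the assumption
$2\gamma\log(1+C_*/\min_k p_kd_k)<1$, with an unspecified absolute constant
$C_*$ \cite[Theorem 3.1]{FI}.

We prove \eqref{LT} in all three dimensions and for all $\gamma>0$ under
one explicit condition (Theorem \ref{main}). With
$\sigma=\max\{1,2\gamma-1\}$, it reads
\begin{equation}\label{cond}
\sum_{k\ne l}r_{kl}\xi_k\xi_l+\sigma\sum_{k}a_k\xi_k^2\le0
\qquad\text{for all }\xi\in\R^n\text{ with }\sum_k\xi_k=0.
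\end{equation}
This condition does not require the centres to be far apart. For two equal
centres and $\gamma\le1$ it admits every distance at which a second
eigenvalue exists. On the line the same is true for all $n$ and all
strengths, and we obtain (Theorem \ref{line})
\begin{equation*}
\kappa_-(L_{X,\alpha})=n\quad\Longrightarrow\quad
\sum_{j=1}^n|\lambda_j|<\frac14\sum_{k=1}^n\alpha_k^2 .
\end{equation*}
Since $\sum_j\lambda_j$ is the ground state energy of $n$ non-interacting
spinless fermions, this says that a filled shell never binds the centres
together. With no hypothesis on the positions or strengths we get (Theorem
\ref{all})
\begin{equation*}
\sum_j|\lambda_j|^\gamma\le
\sum_{k=1}^n\max\{p_k,\ 4\sigma c_\nu/d_k\}^{2\gamma}.
\end{equation*}

In $\R^3$ the distances $d_k$ belong in such a bound. Suppose that all
$p_k\ge0$, and number the centres so that $b_k:=\max\{p_k,1/d_k\}$
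decreases. We show that
\begin{equation*}
\tfrac1{30}\,b_{Nj}\le t_j\le4\,b_j
\end{equation*}
with an absolute constant $N$ (Theorem \ref{two}). In particular,
$\kappa_-(L_{X,\alpha})\ge n/(2N)$ for every $X$. This is a
three-dimensional counterpart of the position-independent count in
\cite[Theorem 4.1]{GO}. For infinite $X$ we obtain necessary and sufficient
conditions for discreteness of the negative spectrum and for summability of
its powers.

The idea of following a partial trace of a Birman--Schwinger operator along
the negative half-axis is due to \cite{HLT}. The trace of the positive part
of the interaction matrix is used in \cite[Section 3]{FI}. Our new step is
to conjugate that matrix by diagonal weights depending on the spectral
parameter, which turns the derivative of the trace into the form
\eqref{cond}. All our results concern point interactions. They do not
settle the remaining cases of the Lieb--Thirring conjecture for ordinary
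potentials.

\medskip
\noindent\textbf{Notation.}
For a symmetric matrix $T$ we write $T_\pm:=(|T|\pm T)/2$, and
$\kappa_+(T)$ is the number of its positive eigenvalues. The entrywise
product is denoted by $A\circ B$, and $\psi[A]$ is the matrix with entries
$\psi(A_{kl})$. The modified Bessel functions are $I_0$, $K_0$, $K_1$.

\section{Preliminaries}

\noindent\textbf{The interaction matrix.}
Define $f$, $g$ and $\psi$ by the table
\begin{equation*}
\begin{array}{c|ccc}
 &\nu=1&\nu=2&\nu=3\\ \hline
f(t)&-1/t&\log t&t\\
g(t,r)&e^{-tr}/t&K_0(tr)&e^{-tr}/r\\
\psi(y)&1+y&yK_1(y)/K_0(y)&y
\end{array}
\end{equation*}
In each case
\begin{equation}\label{logder}
t\,\partial_tg(t,r)=-\psi(tr)\,g(t,r).
\end{equation}
For $t>0$ let $M(t)$ be the matrix with entries
\begin{equation*}
M_{kk}(t)=f(p_k)-f(t),\qquad M_{kl}(t)=g(t,r_{kl}),\quad k\ne l.
\end{equation*}
For $\nu=1$ we use it only when all $p_k>0$. Up to a negative constant
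factor, $M(t)$ is the matrix in Krein's resolvent formula, and
$\dim\ker(L_{X,\alpha}+t^2)=\dim\ker M(t)$
\cite[Sections II.1.1, II.2.1, II.4]{AGHH}. The matrix $-M'(t)$ is a
positive multiple of the Gram matrix of the functions $g(t,|\cdot-x_k|)$,
so $M'(t)<0$. Also $M(t)<0$ for large $t$. This gives the following
standard fact.

\begin{prop}\label{BS}
For every $t>0$ one has $\#\{j:t_j>t\}=\kappa_+(M(t))$, and $M(t)$ is
invertible unless $t$ is one of the $t_j$.
\end{prop}

Each $t_j$ is a non-decreasing function of each $p_k$. For $\nu=2,3$ this
follows from Proposition \ref{BS}. For $\nu=1$ it follows, for all real
$p_k$, from the quadratic form of $L_{X,\alpha}$.

\medskip
\noindent\textbf{Conditionally negative matrices.}

\begin{defn}
A real symmetric matrix $R$ is \emph{conditionally negative} if
$(R\xi,\xi)\le0$ whenever $\sum_k\xi_k=0$.
\end{defn}

Thus \eqref{cond} says that the matrix
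\begin{equation*}
R_\sigma:=(r_{kl})_{k,l=1}^n+\sigma\diag(a_1,\dots,a_n)
\end{equation*}
is conditionally negative.

\begin{lem}\label{cn}
The function $\psi(y)-y$ is non-decreasing. If $R$ is conditionally
negative and has positive entries, then $(1/R_{kl})_{k,l}\ge0$ and
$\psi[R]$ is conditionally negative.
\end{lem}

\begin{proof}
By Schoenberg's theorem \cite[Theorem 3.2.2]{BCR}, the matrix
$(e^{-\theta R_{kl}})_{k,l}$ is non-negative for every $\theta>0$.
Integration against $e^{-\theta u}\,d\theta$ gives
\begin{equation}\label{inv}
\bigl((R_{kl}+u)^{-1}\bigr)_{k,l}\ge0,\qquad u\ge0.
\end{equation}
The claims about $\psi$ are trivial for $\nu=1,3$. For $\nu=2$ they follow
from \eqref{inv} and the known representation
\begin{equation}\label{rep}
\psi(y)=y+\int_0^\infty\Bigl(1-\frac{u}{y+u}\Bigr)
\frac{du}{u\,(K_0(u)^2+\pi^2I_0(u)^2)} .
\end{equation}
We recall its proof. The function $K_0$ has no zeros in $|\arg z|<\pi$
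\cite[\S15.7]{Wat}, and $K_0(-u\pm i0)=K_0(u)\mp i\pi I_0(u)$. The function
$m=K_1/K_0-1$ is $O(1/z)$ at infinity and $o(1/z)$ at zero, uniformly in
$|\arg z|\le\pi$. Since $I_0'K_0-I_0K_0'=1/u$, we have
\[
\operatorname{Im}m(-u+i0)=-\frac{\pi}{u\,(K_0(u)^2+\pi^2I_0(u)^2)}.
\]
Cauchy's formula for $m$ now gives \eqref{rep}.
\end{proof}

\noindent\textbf{Decomposition into annuli.}
For an annulus $A=\{r\le|x-z|<R\}$, $0\le r<R$, put
$2A:=\{r/2\le|x-z|<2R\}$. The next theorem develops an idea of N.~Korevaar
\cite{Kor}.

\begin{thm}[{\cite[Theorem 1.1]{GNY}}]\label{GNY}
There is $c_0>0$ with the following property. For every finite non-atomic
Borel measure $\mu$ on $\R^3$ and every $j\in\N$ there are annuli
$A_1,\dots,A_j$ such that the sets $2A_i$ are disjoint and
$\mu(A_i)\ge c_0\,\mu(\R^3)/j$ for all $i$.
\end{thm}

\section{Sharp bounds for eigenvalue sums}

\subsection{The case of binding centres}

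With $s=2\gamma$ and $m=1$, the following theorem gives \eqref{LT}.

\begin{thm}\label{main}
Let $\nu\in\{1,2,3\}$, $p_1\ge\dots\ge p_n>0$ and $\sigma\ge1$. Assume that
$R_\sigma$ is conditionally negative. Then for $0<s\le\sigma+1$
\begin{equation}\label{tails}
\sum_{j=m}^nt_j^{\,s}\le\sum_{k=m}^np_k^{\,s},\qquad m=1,\dots,n,
\end{equation}
and the inequality is strict for $m=1$.
\end{thm}

Put $q:=\sigma+1$. Fix a concave function $\varphi\in C^\infty(0,\infty)$
with $\varphi'>0$ and $\varphi(0):=\varphi(0+)=0$, and let
$\Phi(t):=\varphi(t^q)$. The proof uses the weights
\begin{equation*}
w_k(t):=\frac{\Phi(p_k)-\Phi(t)}{f(p_k)-f(t)},\qquad
\ell_k(t):=\frac{t\,w_k'(t)}{w_k(t)} .
\end{equation*}
The functions $w_k$ are smooth and positive on $(0,\infty)$, including at
$t=p_k$.

\begin{lem}\label{weights}
For all $t>0$ one has $\ell_k(t)<\psi(\sigma a_kt)$.
\end{lem}

\begin{proof}
Write $p=p_k$, $c=c_\nu$ and $x=t/p=e^\tau$, so that $a_kt=cx$. We have
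\[
w_k(t)=\frac{\varphi(p^q)-\varphi(t^q)}{p^q-t^q}\cdot
\frac{p^q-t^q}{f(p)-f(t)}.
\]
By concavity the first factor does not increase with $t$. Hence
$\ell_k\le v_q$, where $v_q$ is the derivative in $\tau$ of the logarithm
of the second factor.

\textbf{(a)} We reduce the claim to the case $q=2$. Let
$B(u):=u/(1-e^{-u})$. From $1/B(u)=\int_0^1e^{-\theta u}d\theta$ we get
\[
0<B'(u)\le B(u)=e^{u/2}\,\frac{u/2}{\sinh(u/2)}\le e^{u/2}.
\]
The identity $B(u)-B(-u)=u$ then gives $B'<1$ as well. Therefore
$B'(\theta\tau)\le x$ for $\theta\ge2$, and
\[
v_q-v_2=\frac{B(q\tau)-B(2\tau)}{\tau}
=\int_2^qB'(\theta\tau)\,d\theta\le(\sigma-1)x.
\]
Since $c\ge1$, Lemma \ref{cn} gives
$\psi(cx)+(\sigma-1)x\le\psi(\sigma cx)$. So it is enough to prove
$v_2<\psi(cx)$.

\textbf{(b)} For $\nu=1$ we have $v_2=1+x/(1+x)<1+x$. For $\nu=3$ we have
$v_2=x/(1+x)<x$.

\textbf{(c)} Let $\nu=2$. Consider the positive functions
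\[
U(\tau):=K_0(ce^\tau),\qquad Z(\tau):=\frac{\tau}{e^{2\tau}-1}.
\]
Then $\psi(cx)=-U'/U$ and $v_2=-Z'/Z=1+\Lambda(\tau)$, where
$\Lambda(\tau):=\coth\tau-1/\tau$. We must show that the Wronskian
$W:=UZ'-U'Z$ is positive.

Clearly $W(+\infty)=0$. Because $c=2e^{-\gamma_E}$, both $U$ and $Z$ are
$-\tau+O(|\tau|e^{2\tau})$ as $\tau\to-\infty$, and both derivatives are
$-1+O(|\tau|e^{2\tau})$. Thus $W(-\infty)=0$ too. Bessel's equation reads
$U''=c^2e^{2\tau}U$. Using $\Lambda'=1-\Lambda^2-2\Lambda/\tau$, we find
$Z''/Z=v_2^2-v_2'=2\Lambda(1+\coth\tau)$. Hence
\begin{equation*}
W'=(h-c^2)\,e^{2\tau}UZ,\qquad
h(\tau):=\frac{4\Lambda(\tau)}{e^{2\tau}-1}.
\end{equation*}
For $\tau\ge0$ the bound $\Lambda(\tau)\le\tau/3$ gives $h\le2/3<c^2$. Also
$h(-\infty)=4>c^2$. For $\tau=-z/2<0$ we have
$h=4\Lambda(z/2)/(1-e^{-z})$, and $dh/dz$ has the sign of
\begin{multline*}
\frac{z^2(e^z-1)^2}{4}
\Bigl(\Lambda'(z/2)-\frac{2\Lambda(z/2)}{e^z-1}\Bigr)
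=(e^z-1)^2+\Bigl(z-\frac32z^2\Bigr)(e^z-1)-2z^2\\
=\sum_{i\ge5}\Bigl(2^i-2+i-\frac32\,i(i-1)\Bigr)\frac{z^i}{i!}>0 .
\end{multline*}
So $h-c^2$ changes sign exactly once, from plus to minus. Consequently $W$
first increases and then decreases, and $W>0$ on $\R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Define the matrix $T(t)$ and the function $F$ by
\[
T_{kl}(t):=\sqrt{w_k(t)w_l(t)}\,M_{kl}(t),\qquad F(t):=\tr T(t)_+ .
\]
Let $P=P(t)$ be the spectral projection of $T(t)$ for $(0,\infty)$. Since
$T(t)$ is congruent to $M(t)$, Proposition \ref{BS} gives
$\tr P(t)=\#\{j:t_j>t\}$. The function $F$ is continuous on $(0,\infty)$
and vanishes for large $t$. Away from the points $t_j$ it is smooth, and
$F'=\tr(PT')$.

\textbf{(a)} Put
\begin{equation*}
D:=(I-P)\circ T_++P\circ T_-=I\circ T_+-P\circ T .
\end{equation*}
By the Schur product theorem, the first expression shows that $D\ge0$. The
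second shows that the rows of $D$ sum to zero, because
$\sum_lP_{kl}T_{kl}=(PT)_{kk}=(T_+)_{kk}$. Thus
\begin{equation}\label{D}
D_{kl}=-P_{kl}T_{kl}\quad(k\ne l),\qquad
D_{kk}=\sum_{l\ne k}P_{kl}T_{kl}.
\end{equation}
Moreover, $D$ is a sum of matrices $\xi\xi^\top$ with $\sum_k\xi_k=0$. By
Lemma \ref{cn},
\begin{equation}\label{neg}
\tr\bigl(D\,\psi[tR_\sigma]\bigr)\le0 .
\end{equation}

\textbf{(b)} The weights are chosen so that $T_{kk}=\Phi(p_k)-\Phi(t)$. By
\eqref{logder},
\[
t\,T_{kl}'=\Bigl(\frac{\ell_k+\ell_l}2-\psi(tr_{kl})\Bigr)T_{kl},
\qquad k\ne l.
\]
Together with \eqref{D} this yields
\begin{align*}
tF'(t)&=-t\Phi'(t)\tr P+\sum_k\ell_kD_{kk}
        +\sum_{k\ne l}\psi(tr_{kl})D_{kl}\\
&=-t\Phi'(t)\tr P+\tr\bigl(D\,\psi[tR_\sigma]\bigr)-Q(t),
\end{align*}
where $Q:=\sum_k(\psi(\sigma a_kt)-\ell_k)D_{kk}$. Lemma \ref{weights}
shows that $Q\ge0$. We use \eqref{neg} and integrate over
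$(\varepsilon,\infty)$ to obtain
\begin{equation}\label{int}
\sum_j\bigl(\Phi(t_j)-\Phi(\varepsilon)\bigr)_+
+\int_\varepsilon^\infty Q(t)\,\frac{dt}t\le F(\varepsilon).
\end{equation}

\textbf{(c)} Now let $t\to0$. For $\nu=1$ we have $w_k\sim t\Phi(p_k)$ and
$g\sim1/t$. For $\nu=2$ we have $w_k\sim\Phi(p_k)/|\log t|$ and
$g\sim|\log t|$. In both cases $T_{kl}(0+)=\sqrt{\Phi(p_k)\Phi(p_l)}$. For
$\nu=3$,
\[
T_{kl}(0+)=\frac{\sqrt{a_k\Phi(p_k)\,a_l\Phi(p_l)}}{(R_1)_{kl}},
\]
and $R_1\le R_\sigma$ is conditionally negative. By Lemma \ref{cn},
$T(0+)\ge0$ in every dimension. Hence $F(0+)=\tr T(0+)$, and \eqref{int}
becomes
\begin{equation}\label{final}
\sum_{j=1}^n\Phi(t_j)+\int_0^\infty Q(t)\,\frac{dt}t
\le\sum_{k=1}^n\Phi(p_k).
\end{equation}

\textbf{(d)} The integral in \eqref{final} is positive. Indeed,
$T_{11}(p_1)=0$ and $T_{12}(p_1)>0$, so $T(t)$ is indefinite for $t$ near
$p_1$. For these $t$ the projection $P$ differs from $0$ and $I$. It
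commutes with $T$, whose off-diagonal entries are all non-zero, so it is
not diagonal. By \eqref{D} we have $D\ne0$, and thus $Q(t)>0$.

The choice $\varphi(u)=u^{s/q}$ now gives the strict inequality for $m=1$.
Next take $\varphi(u)=(u^{-is/q}+\beta^{-i})^{-1/i}$ with $\beta>0$,
$i\in\N$, and let $i\to\infty$. We get
\[
\sum_{j=1}^n\min\{t_j^s,\beta\}\le\sum_{k=1}^n\min\{p_k^s,\beta\}.
\]
For $\beta=t_m^s$ the left side equals $(m-1)\beta+\sum_{j\ge m}t_j^s$, and
the right side is at most $(m-1)\beta+\sum_{k\ge m}p_k^s$. This proves
\eqref{tails} if $t_m>0$. The case $t_m=0$ is trivial.
\end{proof}

\begin{rem}
For large $s$ the value $\sigma=s-1$ is optimal up to a factor of two. Take
$\nu=1$, $n=2$, $p_1=p_2=1$ and $r_{12}=r$. Then \eqref{cond} means
$r\ge\sigma$, and for $r>1$ the numbers $t_1,t_2$ solve $t=1\pm e^{-tr}$.
If $r=\theta(s-1)$ with $\theta>0$ fixed and $s\to\infty$, then
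\[
t_1^s+t_2^s-2=s(s-1-2r)e^{-2r}+O(s^3e^{-3r}).
\]
This is positive for large $s$ when $\theta<1/2$.
\end{rem}

\begin{rem}
For two equal centres at distance $r$ and $\sigma=1$, condition
\eqref{cond} is $r\ge a_1$. The smaller eigenvalue of $M(t)$ tends to
$r-a_1$, $\log(r/a_1)$ or $1/a_1-1/r$ as $t\to0$, for $\nu=1,2,3$
respectively. So a second negative eigenvalue exists exactly when $r>a_1$.
In the plane and for small $\gamma$, \cite[Theorem 3.1]{FI} also covers
some distances below $a_1$, which Theorem \ref{main} does not.
\end{rem}

\subsection{The case of the line}

Let $\nu=1$ and $x_1<\dots<x_n$. Put
$H:=\diag(x_2-x_1,\dots,x_n-x_{n-1})$. Define $E:\R^{n-1}\to\R^n$ by
$(E\eta)_k=\eta_k-\eta_{k-1}$, where $\eta_0=\eta_n=0$. The Jacobi matrix
of \cite{GO} is
\begin{equation*}
S=EH^{-1}E^\top+\diag(\alpha_1,\dots,\alpha_n),
\end{equation*}
and $\kappa_-(L_{X,\alpha})=\kappa_-(S)$ by \cite[Theorem 3.8]{GO}.

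\begin{thm}\label{line}
Let $\nu=1$ and $\kappa_-(L_{X,\alpha})=n$ or, more generally, $S\le0$.
Then
\[
\sum_j|\lambda_j|^\gamma<\sum_{k=1}^n
\Bigl(\frac{\alpha_k^2}4\Bigr)^{\gamma},\qquad0<\gamma\le1 .
\]
\end{thm}

\begin{proof}
The diagonal of $S$ shows that all $\alpha_k<0$, so $a_k=-2/\alpha_k$. Let
\[
Y:=\diag\bigl(\sqrt{a_1/2},\dots,\sqrt{a_n/2}\bigr)\,E\,H^{-1/2}.
\]
Then $S\le0$ is equivalent to $YY^\top\le I$. Every $\xi$ with zero sum has
the form $\xi=E\eta$, and summation by parts gives
$\sum_{k,l}r_{kl}\xi_k\xi_l=-2(H\eta,\eta)$. Thus \eqref{cond} with
$\sigma=1$ is equivalent to $Y^\top Y\le I$. Both conditions say that
$\|Y\|\le1$, so Theorem \ref{main} applies.
\end{proof}

\begin{rem}
We do not know whether $\kappa_-(L_{X,\alpha})=n$ implies \eqref{LT} with
$\gamma=1$ in dimensions two and three.
\end{rem}

\subsection{The case of arbitrary positions and strengths}

Condition \eqref{cond} can be checked from the nearest neighbours alone.

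\begin{lem}\label{smear}
If $\sum_k\xi_k=0$, then
$\sum_{k\ne l}r_{kl}\xi_k\xi_l+\frac14\sum_kd_k\xi_k^2\le0$. In particular,
\eqref{cond} holds if $d_k\ge4\sigma a_k$ for all $k$.
\end{lem}

\begin{proof}
We adapt Onsager's method of smearing charges. We may assume $X\subset\R^3$.
Put $J(\mu,\mu'):=\iint|x-y|\,d\mu(x)\,d\mu'(y)$. It is classical that
$J(\mu,\mu)\le0$ for compactly supported signed measures of total mass
zero. Let $\omega_R$ be the uniform probability measure on the sphere
$|y|=R$. Then
\begin{equation}\label{mean}
\int|x-y|\,d\omega_R(y)=|x|+\frac{R^2}{3|x|},\qquad|x|\ge R.
\end{equation}
Fix $\theta\in(0,1)$. Let $\mu_k$ be the measure
$(\omega_{\theta R}-\theta^2\omega_R)/(1-\theta^2)$ with $R=d_k/2$,
translated to $x_k$. It has mass one, and by \eqref{mean}
\[
\int|x-y|\,d\mu_k(y)=|x-x_k|\qquad\text{for }|x-x_k|\ge d_k/2.
\]
The open balls $B(x_k,d_k/2)$ are disjoint, so $J(\mu_k,\mu_l)=r_{kl}$ for
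$k\ne l$. Again by \eqref{mean},
\[
J(\mu_k,\mu_k)=\frac{d_k}2\cdot
\frac{\frac43\theta+\frac43\theta^4-2\theta^2(1+\frac13\theta^2)}
{(1-\theta^2)^2}=\frac{\theta(\theta+2)}{3(1+\theta)^2}\,d_k .
\]
It remains to take $\mu=\sum_k\xi_k\mu_k$ and let $\theta\to1$.
\end{proof}

\begin{thm}\label{all}
Let $\nu\in\{1,2,3\}$, $\gamma>0$ and $\sigma=\max\{1,2\gamma-1\}$. For all
$X$ and all real strengths,
\begin{equation*}
\sum_j|\lambda_j|^\gamma\le
\sum_{k=1}^n\max\{p_k,\ 4\sigma c_\nu/d_k\}^{2\gamma}.
\end{equation*}
The constant one in front of the sum is best possible for every $n$.
\end{thm}

\begin{proof}
Replace $p_k$ by $\max\{p_k,4\sigma c_\nu/d_k\}$. No $t_j$ decreases, and
the new scattering lengths satisfy $4\sigma a_k\le d_k$. Now apply Lemma
\ref{smear} and Theorem \ref{main}. For the last claim fix $p_k>0$ and
dilate $X$. The off-diagonal entries of $M(t)$ tend to zero, so both sides
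tend to $\sum_kp_k^{2\gamma}$.
\end{proof}

\section{Two-sided bounds in three dimensions}

In this section $\nu=3$ and $b_k:=\max\{p_k,1/d_k\}$. We number the centres
so that $b_1\ge\dots\ge b_n$, and set $b_k=0$ for $k>n$.

\begin{thm}\label{two}
There is an absolute constant $N\in\N$ with the following property. If
$X\subset\R^3$ is finite and all $\alpha_k\le0$, then $t_1\ge b_1/2$ and
\begin{equation}\label{twosided}
\tfrac1{30}\,b_{Nj}\le t_j\le4\,b_j,\qquad j\in\N .
\end{equation}
\end{thm}

\begin{proof}
\textbf{(a)} We begin with the upper bound. Let $j\le n$ and $b=b_j$. The
centres $x_j,\dots,x_n$ have $p_k\le b$ and are at least $1/b$ apart. The
function $e^{-t|x|}/|x|$ is subharmonic for $x\ne0$, and its integral is
$4\pi/t^2$. Averaging over the disjoint balls $B(x_l,1/(2b))$, we get
\[
\sum_{l\ge j,\ l\ne k}g(t,r_{kl})\le\frac{24b^3}{t^2},\qquad k\ge j.
\]
For $t=4b$ this is $3b/2$, while $M_{kk}\le-3b$. By Gerschgorin's theorem,
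$M(4b)$ has a negative definite principal submatrix of order $n-j+1$. Hence
$t_j\le4b$ by Proposition \ref{BS}.

Next, if $b_1=p_1$, then $M_{11}(b_1/2)>0$. If $b_1=1/r_{1l}$, then the sum
of the entries of $M(b_1/2)$ with both indices in $\{1,l\}$ is at least
$(2e^{-1/2}-1)b_1>0$. In both cases $t_1>b_1/2$.

\textbf{(b)} For the lower bound we localize the matrix $M(t)$. Let
$\Omega$ be a shell $\{R_-<|x-z|<R_+\}$ or a ball $\{|x-z|<R_+\}$. For a
ball, terms and conditions containing $R_-$ are omitted below. Call a point
$y$ \emph{deep} in $\Omega$ if $\frac32R_-\le|y-z|\le\frac23R_+$. For a
deep centre $x_k$ put
\[
e_k:=t+\frac3{R_+}+\frac{3R_-}{|x_k-z|^2}.
\]
Call $\Omega$ \emph{good} if it has a deep centre with $p_k>e_k$, or two
deep centres with
\begin{equation}\label{good}
4\,r_{kl}^2\,e_ke_l<1 .
\end{equation}
We claim that $t_j>t$ if there are $j$ disjoint good sets
$\Omega_1,\dots,\Omega_j$.

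Let $G$ be the Green function of the direct sum of the Dirichlet
realizations of $-\Delta+t^2$ in the sets $\Omega_i$. Put
$h(x,y):=g(t,|x-y|)-4\pi G(x,y)$. The free resolvent dominates the
Dirichlet one, so $h$ is a continuous positive semidefinite kernel on
$\bigcup_i\Omega_i$. On the centres lying in this union we therefore have
\[
M(t)\ge\widehat M:=\bigl(M_{kl}(t)-h(x_k,x_l)\bigr)_{k,l}.
\]
The matrix $\widehat M$ is block diagonal, with one block for each
$\Omega_i$. It suffices to show that each block has a positive eigenvalue.

Let $y$ be deep in $\Omega=\Omega_i$. The function $h(\cdot,y)$ is
non-negative and subharmonic in $\Omega$, and it is at most $1/|\cdot-y|$
on $\partial\Omega$. By the maximum principle,
\[
h(x,y)\le\frac3{R_+}+\frac{3R_-}{|x-z|\,|y-z|},\qquad x\in\Omega.
\]
We combine this with $g(t,r)\ge1/r-t$ and the Cauchy--Schwarz inequality.
For deep centres we obtain
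\[
\widehat M_{kk}\ge p_k-e_k\ge-e_k,\qquad
\widehat M_{kl}\ge1/r_{kl}-\sqrt{e_ke_l}\quad(k\ne l).
\]
If $p_k>e_k$, the block has a positive diagonal entry. Under \eqref{good},
its form on the vector with the two non-zero entries $e_k^{-1/2}$,
$e_l^{-1/2}$ is at least $2/(r_{kl}\sqrt{e_ke_l})-4>0$. The claim follows.

\textbf{(c)} Let $Nj\le n$, where $N$ will be fixed in step (d). By scaling
we may assume $b_{Nj}=1$, and we take $t=1/30$. Each point $x_k$ of
$Y:=\{x_1,\dots,x_{Nj}\}$ has $p_k\ge1$ or $d_k\le1$. Let $K$ be the
largest number of points in $\{1\le|x|<25\}$ with mutual distances greater
than $1/25$.

We show that a shell $\Omega$ with at least $4K+1$ deep points of $Y$
contains a good set. Write $\rho(x):=|x-z|$. For a deep point $x$, the ball
$B(x,\rho(x)/3)$ lies in $\Omega$. There are three possibilities.

(i) Some deep point $x_k\in Y$ has $\rho(x_k)\ge30$. In the ball
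$B(x_k,10)$ all the numbers $e_l$ equal $1/3$. Since $p_k\ge1$ or
$d_k\le1$, this ball is good.

(ii) There are distinct deep points $x_k,x_l\in Y$ with $\rho(x_k)<30$ and
$r_{kl}\le\rho(x_k)/25$. In the ball $B(x_k,\rho(x_k)/3)$ we have
$e_k=e_l<10/\rho(x_k)$. So \eqref{good} holds and this ball is good.

(iii) Neither (i) nor (ii) occurs. Then each layer
$\{r\le\rho(x)<25r\}$ contains at most $K$ deep points of $Y$. Hence we can
select five of them whose distances from $z$ satisfy
$\rho_{i+1}\ge25\rho_i$, $i=1,\dots,4$. Denote by $e^{(i)}$ the
corresponding numbers $e_k$ for $\Omega$ itself. Since $t<1/\rho_5$,
$3/R_+\le2/\rho_5$ and $3R_-\le2\rho_1$, we have
\[
e^{(i)}\le3\Bigl(\frac1{\rho_5}+\frac{\rho_1}{\rho_i^2}\Bigr).
\]
Choose $i\in\{2,3\}$ for which $\rho_{i+1}/\rho_i$ is smaller. Then
$\rho_{i+1}^2/\rho_i^2\le\rho_4/\rho_2\le25^{-2}\rho_5/\rho_1$. The
distance $r$ between the selected points number $i$ and $i+1$ is at most
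$2\rho_{i+1}$. Therefore
\[
4r^2e^{(i)}e^{(i+1)}\le144\Bigl(\frac{\rho_{i+1}^2}{\rho_5^2}
+\frac{\rho_1}{\rho_5}+\frac{\rho_{i+1}^2\,\rho_1}{\rho_i^2\,\rho_5}
+\frac{\rho_1^2}{\rho_i^2}\Bigr)\le\frac{576}{625}<1,
\]
and $\Omega$ is good.

\textbf{(d)} It remains to find $j$ disjoint shells as in step (c). Fix an
integer $N\ge(4K+2)/c_0$, with $c_0$ from Theorem \ref{GNY}. Choose
$\delta>0$ with $20\delta<\min_kd_k$. Let $\mu$ be the sum of the uniform
probability measures on the balls $B(x,\delta)$, $x\in Y$. Theorem
\ref{GNY} gives $j$ annuli with disjoint doubles, each of which meets at
least $4K+2$ of these balls.

Let $A=\{r\le|x-z|<R\}$ be one of them. At most one centre lies within
$10\delta$ of $z$. So at least $4K+1$ points $x\in Y$ satisfy
\[
\rho(x)>10\delta,\qquad r<1.1\,\rho(x),\qquad0.9\,\rho(x)<R.
\]
Put $R_-:=\frac23\min\rho(x)$ and $R_+:=\frac32\max\rho(x)$, the extrema
being taken over these points. The shell $\{R_-<|x-z|<R_+\}$ lies in $2A$,
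and all these points are deep in it. Steps (b) and (c) now give $t_j>1/30$,
which is the lower bound in \eqref{twosided}.
\end{proof}

\begin{cor}
Under the assumptions of Theorem \ref{two},
$\kappa_-(L_{X,\alpha})\ge n/(2N)$, and for every $\gamma>0$
\[
\frac{1}{2N\cdot900^{\gamma}}\sum_{k=1}^nb_k^{2\gamma}
\le\sum_j|\lambda_j|^\gamma\le16^\gamma\sum_{k=1}^nb_k^{2\gamma}.
\]
\end{cor}

\begin{proof}
Theorem \ref{two} gives
$\kappa_-(L_{X,\alpha})\ge\max\{1,\lfloor n/N\rfloor\}$. For the sums,
combine it with
$\sum_kb_k^{2\gamma}\le Nb_1^{2\gamma}+N\sum_{j\ge1}b_{Nj}^{2\gamma}$.
\end{proof}

Finally, let $X=\{x_k\}_{k=1}^\infty\subset\R^3$ be a discrete set, numbered
arbitrarily, and let all $\alpha_k\le0$. Define $d_k$ and $b_k$ with
respect to the whole of $X$. Denote by $L^{(n)}$ the operator with the
first $n$ centres. By Theorem \ref{two}, these operators have a common
lower bound if and only if $\sup_kb_k<\infty$. In that case
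$\inf_kd_k>0$, and $L_{X,\alpha}$ is defined as their strong resolvent
limit \cite[Section III.1.1]{AGHH}.

\begin{cor}
Let $X$ be infinite, all $\alpha_k\le0$ and $\sup_kb_k<\infty$. Then
$\kappa_-(L_{X,\alpha})=\infty$. The negative spectrum of $L_{X,\alpha}$ is
discrete if and only if $b_k\to0$. In that case, for every $\gamma>0$,
\[
\sum_j|\lambda_j|^\gamma<\infty\quad\Longleftrightarrow\quad
\sum_k\bigl(|\alpha_k|^{2\gamma}+d_k^{-2\gamma}\bigr)<\infty .
\]
\end{cor}

\begin{proof}
Fix $t>4\sup_kb_k$. The matrix $M=M(t)$ of $L^{(n)}$ is negative definite.
With $g_k:=g(t,|\cdot-x_k|)$, Krein's formula reads
\[
(L^{(n)}+t^2)^{-1}=(-\Delta+t^2)^{-1}
-\frac1{4\pi}\sum_{k,l\le n}(M^{-1})_{kl}\,(\cdot,g_l)\,g_k .
\]
The inverse of a positive definite matrix dominates the inverse of any
principal submatrix, extended by zero. Hence these resolvents increase with
$n$. Since they converge strongly, the $j$th min--max value of $L^{(n)}$
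converges to that of $L_{X,\alpha}$, which we denote by $-t_j^2$.

For each $k$, the number $b_k$ computed from the first $n$ centres
increases to its value for $X$. So \eqref{twosided} holds for
$L_{X,\alpha}$, with $b_j$ replaced by
\[
b_j^*:=\sup_{\#\mathcal K=j}\ \min_{k\in\mathcal K}b_k>0.
\]
All three assertions follow from this.
\end{proof}

\end{document}
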